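# A short elementary proof of linear response for intermittent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the Baladi–Todd linear response theorem for the Liverani–Saussol–Vaienti maps. One argument covers every parameter $\alpha\in[0,1)$ and every observable in $L^q$ with $q>1/(1-\alpha)$. It uses no inducing, distortion estimates, spectral theory or known results on decay of correlations. It also shows that the invariant density is a $C^\infty$ function of $\alpha$ in weighted supremum norms.

## 1. Introduction

For $\alpha\in[0,1)$ put $f_\alpha(x)=x(1+(2x)^\alpha)$ and

$$T_\alpha(x)=\begin{cases}f_\alpha(x),&0\le x<1/2,\\ 2x-1,&1/2\le x\le 1.\end{cases}$$

Let $g_\alpha:[0,1]\to[0,1/2]$ be the inverse of the left branch. The transfer operator of $T_\alpha$ is

$$L_\alpha\varphi(x)=N_\alpha\varphi(x)+\tfrac12\varphi\big(\tfrac{1+x}2\big),\qquad N_\alpha\varphi=g_\alpha'\cdot\varphi\circ g_\alpha .$$

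Primes denote derivatives in $x$, and unmarked integrals are Lebesgue integrals over $(0,1]$. A change of variables gives

$$\int\psi\,L_\alpha\varphi=\int(\psi\circ T_\alpha)\,\varphi \tag{1}$$

for measurable $\psi,\varphi\ge0$. In particular $L_\alpha$ preserves integrals and has norm one on $L^1$.

The map $T_\alpha$ has a unique invariant probability density $\rho_\alpha$, a fact we reprove below. Set

$$X_\alpha=(\partial_\alpha f_\alpha)\circ g_\alpha,\qquad Y_\alpha=-(X_\alpha N_\alpha\rho_\alpha)'.$$

**Theorem A** (Baladi–Todd [BT, Theorem 2.1]). *Let $\alpha\in[0,1)$, $1/(1-\alpha)<q\le\infty$ and $\psi\in L^q$. Then*

$$\lim_{h\to0}\int\psi\,\frac{\rho_{\alpha+h}-\rho_\alpha}{h}=\int\psi\,(I-L_\alpha)^{-1}Y_\alpha=\sum_{k\ge0}\int\psi\,L_\alpha^kY_\alpha=\sum_{k\ge0}\int(\psi\circ T_\alpha^k)\,Y_\alpha ,$$

*with a one-sided limit at $\alpha=0$. All the expressions are well defined and the series converge absolutely. For $1\le p<\infty$, the map $\alpha\mapsto\partial_\alpha\rho_\alpha\in L^p$ is continuous on $[0,1/p)$.*

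The inverse is taken among integrable functions of integral zero. The difference quotient in the arXiv version of [BT] is misprinted with the opposite sign. The sign above agrees with [Le, Theorem 1.1].

### Previous proofs

Two methods were known.

*Cones and rates of mixing.* Baladi and Todd combine several invariant cones with Thaler's density bounds, distortion estimates and the decay estimates of [LSV]. To reach $\alpha\ge1/2$ they also need Gouëzel's decorrelation theorem [Go, Theorem 2.4.14], which comes from operator renewal theory. The endpoint $\alpha=0$ and unbounded observables require further arguments. Leppänen [Le] extends the method to maps with a critical point. He replaces Gouëzel's theorem by the memory loss theorem of [KL], which rests on a first return structure.

*Inducing.* Korepanov [Ko] differentiates the invariant density of the first return map, which requires estimates on mixed derivatives of its infinitely many branches. He obtains $C^1$ dependence on $\alpha\in(0,1)$ and the bound $|\partial_\alpha\rho_\alpha(x)|\le Cx^{-\alpha}(1-\log x)$. Bahsoun and Saussol [BS] use these estimates and the spectral gap of the induced operator to prove differentiability in a weighted supremum norm, also for infinite invariant measures. These two papers give neither the series in Theorem A nor the endpoint $\alpha=0$.

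For extensions to random maps and circle maps, see [DGS] and [Et].

### What is new

For smooth $\varphi$ on $(0,1]$, $s\in\mathbb R$ and $n\ge0$, let

$$\|\varphi\|_{s,n}=\max_{0\le j\le n}\ \sup_{0<x\le1}x^{s+j}|\varphi^{(j)}(x)| .$$

We prove the following strengthening of Theorem A.

**Theorem B.** *Let $0\le\alpha_0<\theta<1$ and $n\ge0$. There are a neighbourhood $J$ of $\alpha_0$ in $[0,1)$ and a constant $C$ such that, for all $\alpha,\beta\in J$,*

$$\sum_{k\ge0}\|L_\alpha^kY_\alpha\|_{\theta,n}\le C,$$

*and the sum $\eta_\alpha=\sum_{k\ge0}L_\alpha^kY_\alpha$ satisfies*

$$\|\rho_\beta-\rho_\alpha-(\beta-\alpha)\eta_\alpha\|_{\theta,n}\le C(\beta-\alpha)^2,\qquad \|\eta_\beta-\eta_\alpha\|_{\theta,n}\le C|\beta-\alpha| .$$

The main contribution is the proof, which uses only elementary real analysis. The point is that linear response needs a bound on the *sum* $\sum_k\|L_\alpha^k\varphi\|$, and not a rate for its terms. We get that bound by telescoping one inequality (Lemma 3). It holds in supremum norms and is uniform down to $\alpha=0$, so no case distinctions or truncations arise.

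Up to arbitrarily small losses in the exponent, Lemma 3 says that $(I-L_\alpha)^{-1}$ costs a factor $x^{-\alpha}$, and Lemma 4 says that $\partial_\alpha L_\alpha$ gains a factor $x^{\alpha}$. Theorem B then follows from a single identity. Section 6, which is not needed for Theorems A and B, uses the same two lemmas to obtain the higher derivatives anticipated in [BT, §1].

The method uses the monotonicity properties of this family. It does not aim at the more general maps of [BS, Le] or at Korepanov's logarithmic bound.

**Sources of ideas.** The use of decreasing densities for convex maps goes back to Lasota and Yorke [LY]. Lemma 2 is a variant of the cone arguments of [LSV] and [Mu]. Complete monotonicity of $g_\alpha'$ is also an instance of a known fact about inverse Laplace exponents [Be, Chapter VII]. Lemma 3 combines coupling, as used in dynamics by Young [Yo], with the Foster–Lyapunov drift method for Markov chains [MT, Chapter 14]. The gain in Lemma 4 is the key observation of [BT]. Perturbation expansions in a scale of spaces appear in [GL]. No result from these works is assumed.

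## 2. Monotone functions and the invariant density

We drop the index $\alpha$ when it is fixed, and "decreasing" means non-increasing. On $(0,1/2]$ we have $x\le f(x)\le2x$ and $1\le f'\le3$. Since also $x-g=g\,(2g)^\alpha$, we have on $(0,1]$

$$\tfrac x2\le g(x)\le x,\qquad \tfrac13\le g'(x)\le1,\qquad x-g(x)\ge\tfrac12x^{1+\alpha}\ge\tfrac12x^2. \tag{2}$$

For a family of smooth functions on $(0,1]$, we write $\varphi=\mathcal O(x^{-s})$ if, **for every $n$, the norm $\|\varphi\|_{s,n}$ is bounded over the family**. Such estimates can be multiplied, by Leibniz's rule. They can also be differentiated: $\varphi'=\mathcal O(x^{-s-1})$.

Call a smooth function $u$ on an interval *$n$-monotone* if $(-1)^ju^{(j)}\ge0$ for $0\le j\le n$.

**Lemma 1.** *Let $n\ge0$.*

(a) *The function $g'$ is $n$-monotone, and $L$ preserves $n$-monotone functions on $(0,1]$.*

(b) *If $u$ is $(n+1)$-monotone on $(0,1]$, then $|u^{(j)}(x)|\le(j+1)!\,x^{-j-1}\int_0^xu$ for $0\le j\le n$.*

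(c) *If $\varphi=\mathcal O(x^{-s})$, then $N_\alpha\varphi=\mathcal O(x^{-s})$, uniformly in $\alpha$.*

*Proof.* (a) Sums and products of $n$-monotone functions are $n$-monotone. If $u$ is $n$-monotone and $G'$ is $(n-1)$-monotone, then $u\circ G$ is $n$-monotone. This composition rule follows by induction from $-(u\circ G)'=((-u')\circ G)\,G'$.

The functions $1/x$ and $f''=\alpha(1+\alpha)2^\alpha x^{\alpha-1}$ are $n$-monotone on $(0,\infty)$ for all $n$. By the composition rule, so is $1/f'$. Now $g'=(1/f')\circ g$ is positive, and it is $n$-monotone whenever it is $(n-1)$-monotone. Hence it is $n$-monotone for all $n$. The claim about $L$ follows from its formula.

(b) For $0<y<x$, expand $u(y)$ about $x$ to order $j$. All the Taylor terms and the Lagrange remainder are nonnegative, so $u(y)\ge|u^{(j)}(x)|(x-y)^j/j!$. Integrate over $y\in(0,x)$.

(c) By (a), (b) and (2), $g'=\mathcal O(1)$. It remains to show that $\|\varphi\circ g\|_{s,n}\le C_{s,n}\|\varphi\|_{s,n}$ for all $s$. For $n=0$ this holds by (2). The general case follows by induction from $(\varphi\circ g)'=(\varphi'\circ g)\,g'$. ∎

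**Lemma 2.** *There is a smooth probability density $\rho_\alpha$ on $(0,1]$ with $L_\alpha\rho_\alpha=\rho_\alpha$ and*

$$|\rho_\alpha^{(j)}(x)|\le\frac{2\,(j+1)!}{1-\alpha}\,x^{-\alpha-j}\qquad(j\ge0). \tag{3}$$

*Proof.* Each $e_k=L^k1$ is a decreasing probability density, so $e_k\le2$ on $[1/2,1]$. Put $K=2/(1-\alpha)$. We claim that $\int_0^xe_k\le Kx^{1-\alpha}$. This is clear for $k=0$, and inductively

$$\int_0^xe_{k+1}=\int_0^{g(x)}e_k+\int_{1/2}^{(1+x)/2}e_k\le Kg(x)^{1-\alpha}+x\le Kx^{1-\alpha}.$$

The last step holds because $K(x^{1-\alpha}-g(x)^{1-\alpha})\ge2x^{-\alpha}(x-g(x))\ge x$, by concavity and (2).

By Lemma 1(a,b), each $e_k$ satisfies (3), and hence so does $\bar e_k=(e_0+\dots+e_{k-1})/k$. By the Arzelà–Ascoli theorem, a subsequence of $(\bar e_k)$ converges locally uniformly with all derivatives. By dominated convergence it also converges in $L^1$. Since $\|L\bar e_k-\bar e_k\|_{L^1}\le2/k$, the limit is the required density. ∎

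## 3. The main estimate

**Lemma 3.** *Let $b\ge0$, $s>0$, $b+s<\theta<1$ and $n\ge0$. There is $C=C(b,s,\theta,n)$ such that*

$$\sum_{k\ge0}\|L_\alpha^k\varphi\|_{\theta,n}\le C\,\|\varphi\|_{s,n+1}$$

*for all $\alpha\in[0,b]$ and all smooth integrable $\varphi$ with $\int\varphi=0$.*

*Proof.* We may assume $\|\varphi\|_{s,n+1}=1$. Put

$$v_0=x^{-s}/s,\qquad u_0=v_0+\varphi .$$

Both functions are $(n+1)$-monotone, because $(-1)^jv_0^{(j)}\ge x^{-s-j}$ for all $j$. At each step we apply $L$ and remove the largest constant that lies below both functions:

$$c_k=\min\{Lu_k(1),Lv_k(1)\},\qquad u_{k+1}=Lu_k-c_k,\qquad v_{k+1}=Lv_k-c_k .$$

By Lemma 1(a), $u_k$ and $v_k$ remain $(n+1)$-monotone. In particular they are nonnegative and decreasing. Moreover $u_k-v_k=L^k\varphi$. Their common integral $m_k$ satisfies $m_{k+1}=m_k-c_k$, so

$$\sum_{k\ge0}c_k\le m_0. \tag{4}$$

Let $\kappa=1+b-\theta$, so that $0<\kappa<1-s$. Introduce the weights $V=x^{-\kappa}$ and $W=x^bV=x^{\theta-1}$, and put

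$$A_k=\int V\,(u_k+v_k),\qquad B_k=\int W\,(u_k+v_k).$$

Since $\kappa+s<1$, both $A_0$ and $m_0$ are bounded in terms of $b,s,\theta$. Since $W$ is decreasing,

$$\int_0^x(u_k+v_k)\le x^{1-\theta}B_k. \tag{5}$$

Lemma 1(b) therefore gives $\|L^k\varphi\|_{\theta,n}\le(n+1)!\,B_k$. It suffices to bound $\sum_kB_k$.

*Step 1: mass drifts away from $0$.* Let $\lambda=1-2^{-\kappa}$. By convexity, $(1+z)^{-\kappa}\le1-\lambda z$ for $z\in[0,1]$. Taking $z=(2x)^\alpha\ge x^b$ gives

$$V\circ f\le V-\lambda W\quad\text{on }(0,1/2].$$

On $[1/2,1]$ we have $u_k+v_k\le4m_k$, and $\int_{1/2}^1V(2x-1)\,dx=\frac1{2(1-\kappa)}\le\frac1{2s}$. As $V-\lambda W\ge0$ everywhere, (1) yields

$$A_{k+1}\le\int(V\circ T)(u_k+v_k)\le A_k-\lambda B_k+\frac2s\,m_k .$$

Define $\delta\in(0,1)$ by $\delta^{1-\theta}=\lambda s/4$, and let $\ell_k=\min(u_k,v_k)$. Split each of the integrals $m_k=\int u_k=\int v_k$ at $\delta$. By (5) and monotonicity, $m_k\le\delta^{1-\theta}B_k+\ell_k(\delta)$. Hence

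$$\frac\lambda2B_k\le A_k-A_{k+1}+\frac2s\,\ell_k(\delta). \tag{6}$$

*Step 2: common mass away from $0$ is soon removed.* By (2),

$$u_{k+1}(x)+c_k=Lu_k(x)\ge\tfrac13u_k(g(x)),$$

and the same holds for $v_k$. Together with the choice of $c_k$, this gives

$$\ell_k(g(x))\le3\big(\ell_{k+1}(x)+c_k\big),\qquad \ell_{k+1}(1)=0 .$$

Let $r=\lceil2/\delta^2\rceil$. By (2), $g$ moves every point of $[\delta,1]$ to the left by at least $\delta^2/2$, so its $r$-th iterate satisfies $g^r(1)\le\delta$. Since $\ell_k$ is decreasing, $r$ applications of the last display give

$$\ell_k(\delta)\le\ell_k(g^r(1))\le3^r(c_k+\dots+c_{k+r-1}).$$

Now sum (6) over $k$ and use (4):

$$\frac\lambda2\sum_{k\ge0}B_k\le A_0+\frac2s\,r\,3^r\,m_0 .\qquad\blacksquare$$

Lemma 3 shows that $L^ku\to0$ in $L^1$ for every polynomial $u$ of integral zero. By density and $\|L\|_{L^1}=1$, the same holds for every $u\in L^1$ of integral zero. Telescoping gives

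$$u=\sum_{k\ge0}L^k(I-L)u\qquad\text{for }u\in L^1\text{ with }\textstyle\int u=0. \tag{7}$$

Thus $I-L$ is injective on such functions. In particular, the invariant probability density is unique.

## 4. Differentiating the operator

By the implicit function theorem, $g_\alpha(x)$ is smooth on $[0,1)\times(0,1]$. For smooth $\varphi$, write $L_\alpha^{(i)}\varphi=\partial_\alpha^i(L_\alpha\varphi)$, where the derivative is taken pointwise with $\varphi$ held fixed.

**Lemma 4.** *We have $L_\alpha^{(1)}\varphi=-(X_\alpha N_\alpha\varphi)'$. Let $a\in[0,1)$, $\varepsilon>0$, $i\ge1$ and $\sigma<1$. If $\varphi=\mathcal O(x^{-\sigma})$, then*

$$L_\alpha^{(i)}\varphi=\mathcal O(x^{-\sigma+a-\varepsilon})\ \text{ uniformly in }\alpha\in[a,1),\qquad\text{and}\qquad\int L_\alpha^{(i)}\varphi=0 .$$

*Proof.* Put $z=(2x)^\alpha$, so that $f'=1+(1+\alpha)z$. Differentiating $f\circ g=\mathrm{id}$ gives

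$$\partial_\alpha g=w\circ g,\qquad\text{where}\quad w=-\frac{\partial_\alpha f}{f'}=-\frac{xz\log 2x}{f'} .$$

If $\Phi$ is a primitive of $\varphi$, then $N\varphi=(\Phi\circ g)'$. Hence

$$L^{(1)}\varphi=\partial_\alpha(N\varphi)=\big((w\varphi)\circ g\big)'=N\big((w\varphi)'\big). \tag{8}$$

Since $(w\varphi)\circ g=-XN\varphi$, this proves the first claim.

Consider the functions $xz\,P(\alpha,z,\log2x,1/f')$ on $(0,1]$, with $P$ a polynomial. This class contains $w$ and is preserved by $\partial_\alpha$ and by $x\partial_x$. As $z\le2x^a$ and $f'\ge1$, it follows that $\partial_\alpha^lw=\mathcal O(x^{1+a-\varepsilon/i})$ for each $l\ge0$. So each operator $u\mapsto(u\,\partial_\alpha^lw)'$ multiplies an $\mathcal O$-bound by $x^{a-\varepsilon/i}$.

By (8), $L^{(i)}\varphi=N\varphi_i$, where

$$\varphi_1=(w\varphi)',\qquad \varphi_{i+1}=\partial_\alpha\varphi_i+(w\varphi_i)'.$$

Thus $\varphi_i$ is a finite sum of terms, each obtained from $\varphi$ by applying at least one and at most $i$ of those operators. Hence $\varphi_i=\mathcal O(x^{-\sigma+a-\varepsilon})$, and Lemma 1(c) gives the bound on $L^{(i)}\varphi$.

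Used with $\varepsilon<1-\sigma$, these bounds allow us to differentiate $\int L_\alpha\varphi=\int\varphi$ repeatedly under the integral sign. This proves the last claim. ∎

## 5. Proofs of the theorems

**Proof of Theorem B.** Choose $\varepsilon>0$ and a neighbourhood $J=[a,b]$ of $\alpha_0$ in $[0,1)$ with $b-a\le\varepsilon$ and $b+6\varepsilon\le\theta$. Lemmas 4 and 3 give two rules, uniform in $t\in J$. They are valid when $b+s+\varepsilon<1$, with $s\ge0$ in the first and $s>0$ in the second:

$$\varphi=\mathcal O(x^{-b-s})\ \Longrightarrow\ L_t^{(i)}\varphi=\mathcal O(x^{-s-2\varepsilon})\ \text{ and }\textstyle\int L_t^{(i)}\varphi=0\quad(i\ge1), \tag{D}$$

$$\varphi=\mathcal O(x^{-s})\ \text{ and }\textstyle\int\varphi=0\ \Longrightarrow\ \sum_kL_t^k\varphi=\mathcal O(x^{-b-s-\varepsilon}). \tag{R}$$

Let $\alpha,\beta\in J$ and $h=\beta-\alpha$. By Lemma 2, (D) and (R) in turn,

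$$\rho_\alpha=\mathcal O(x^{-b}),\qquad Y_\alpha=L_\alpha^{(1)}\rho_\alpha=\mathcal O(x^{-2\varepsilon}),\qquad \eta_\alpha=\mathcal O(x^{-b-3\varepsilon}).$$

Lemma 3 also gives the asserted bound on $\sum_k\|L_\alpha^kY_\alpha\|_{\theta,n}$. In particular the series for $\eta_\alpha$ converges in $L^1$, so $\int\eta_\alpha=0$ and $(I-L_\alpha)\eta_\alpha=Y_\alpha$.

The error $E=\rho_\beta-\rho_\alpha-h\eta_\alpha$ has integral zero. By the invariance of $\rho_\alpha$ and $\rho_\beta$, Taylor's formula and (D),

$$\begin{aligned}(I-L_\beta)E&=\big(L_\beta-L_\alpha-hL_\alpha^{(1)}\big)\rho_\alpha+h\,(L_\beta-L_\alpha)\eta_\alpha\\&=\int_\alpha^\beta\Big((\beta-t)\,L_t^{(2)}\rho_\alpha+h\,L_t^{(1)}\eta_\alpha\Big)\,dt\;=\;h^2\,\mathcal O(x^{-5\varepsilon}).\end{aligned}$$

By (7) and (R), both applied to $L_\beta$,

$$\rho_\beta-\rho_\alpha-h\eta_\alpha=h^2\,\mathcal O(x^{-\theta}).$$

Exchanging $\alpha$ and $\beta$ and adding the two estimates gives $h(\eta_\beta-\eta_\alpha)=h^2\,\mathcal O(x^{-\theta})$. ∎

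**Proof of Theorem A.** Let $1\le p<\infty$ and $0\le\alpha<1/p$, and pick $\theta\in(\alpha,1/p)$. Then $x^{-\theta}\in L^p$, so $\|\cdot\|_{L^p}\le C\|\cdot\|_{\theta,0}$. Theorem B therefore shows that $\alpha\mapsto\rho_\alpha\in L^p$ is continuously differentiable on $[0,1/p)$, with

$$\partial_\alpha\rho_\alpha=\eta_\alpha=(I-L_\alpha)^{-1}Y_\alpha=\sum_kL_\alpha^kY_\alpha,\qquad\sum_k\|L_\alpha^kY_\alpha\|_{L^p}<\infty .$$

If $p$ is conjugate to $q$, the condition $\alpha<1/p$ is exactly $q>1/(1-\alpha)$. Hölder's inequality now gives the first two equalities of Theorem A and the absolute convergence.

The third equality follows from (1), provided that $\int|\psi|\,L_\alpha^k|Y_\alpha|<\infty$ for each $k$. This holds because $|Y_\alpha|\le Cx^{-\theta}$ and, by (2), $L_\alpha(x^{-\theta})\le3x^{-\theta}$. ∎

## 6. Response of every order

**Corollary C.** *For $0<\theta<1$ and $n\ge0$, the map $\alpha\mapsto\rho_\alpha$ is $C^\infty$ on $[0,\theta)$ for the norm $\|\cdot\|_{\theta,n}$. In particular, it is $C^\infty$ from $[0,1/p)$ to $L^p$ for $1\le p<\infty$.*

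*Proof.* Fix $\alpha_0\in[0,\theta)$ and $M\ge1$. Choose $\varepsilon$ and $J$ as in Section 5, now with $b+3(M+1)\varepsilon\le\theta$. Define

$$\eta_{\alpha,0}=\rho_\alpha,\qquad\eta_{\alpha,m}=\sum_{k\ge0}L_\alpha^k\sum_{i=1}^m\frac1{i!}L_\alpha^{(i)}\eta_{\alpha,m-i}\qquad(1\le m\le M).$$

By (D) and (R), $\eta_{\alpha,m}=\mathcal O(x^{-b-3m\varepsilon})$, and $\int\eta_{\alpha,m}=0$ for $m\ge1$.

Let $h=\beta-\alpha$ and $P=\sum_{m=0}^Mh^m\eta_{\alpha,m}$. In $L_\beta P-P$, expand each $L_\beta\eta_{\alpha,m}$ by Taylor's formula to order $M-m$ in $h$. The recursion makes all terms of degree at most $M$ cancel, so (D) gives

$$(I-L_\beta)(\rho_\beta-P)=h^{M+1}\mathcal O(x^{-(3M+2)\varepsilon}).$$

By (7) and (R), $\rho_\beta=P+h^{M+1}\mathcal O(x^{-\theta})$, uniformly in $\alpha,\beta\in J$.

We finish with the classical argument for the converse of Taylor's theorem. Comparing the expansions of $\rho_{\beta+th}$ about $\beta$ and about $\alpha$ gives

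$$\sum_{m=0}^Mh^m\big(t^m\eta_{\beta,m}-(1+t)^m\eta_{\alpha,m}\big)=h^{M+1}\mathcal O(x^{-\theta}),\qquad t\in[-1,0].$$

The coefficients of this polynomial in $t$ are fixed linear combinations of its values at $M+1$ points, so they obey the same bound. For $m<M$, the coefficient of $t^m$ gives

$$\eta_{\beta,m}=\eta_{\alpha,m}+(m+1)\,h\,\eta_{\alpha,m+1}+h^2\,\mathcal O(x^{-\theta}).$$

Thus $\partial_\alpha\eta_{\alpha,m}=(m+1)\eta_{\alpha,m+1}$, and $\rho_\alpha$ is $M$ times differentiable on $J$. Since $M$ and $\alpha_0$ were arbitrary, the result follows. ∎

## References

[BS] W. Bahsoun and B. Saussol, *Linear response in the intermittent family: differentiation in a weighted $C^0$-norm*, Discrete Contin. Dyn. Syst. 36 (2016); arXiv:1512.01080.

[BT] V. Baladi and M. Todd, *Linear response for intermittent maps*, Comm. Math. Phys. 347 (2016); arXiv:1508.02700.

[Be] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

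[DGS] D. Dragičević, C. González-Tokman and J. Sedro, *Linear response for random and sequential intermittent maps*, arXiv:2410.09494.

[Et] O. Etubi, *Linear response for intermittent circle maps*, arXiv:2601.18394.

[Go] S. Gouëzel, *Vitesse de décorrélation et théorèmes limites pour les applications non uniformément dilatantes*, PhD thesis, Orsay, 2004.

[GL] S. Gouëzel and C. Liverani, *Banach spaces adapted to Anosov systems*, Ergodic Theory Dynam. Systems 26 (2006), 189–217.

[Ko] A. Korepanov, *Linear response for intermittent maps with summable and nonsummable decay of correlations*, Nonlinearity 29 (2016); arXiv:1508.06571.

[KL] A. Korepanov and J. Leppänen, *Loss of memory and moment bounds for nonstationary intermittent dynamical systems*, Comm. Math. Phys. 385 (2021); arXiv:2007.07616.

[LY] A. Lasota and J. A. Yorke, *Exact dynamical systems and the Frobenius–Perron operator*, Trans. Amer. Math. Soc. 273 (1982), 375–384.

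[Le] J. Leppänen, *Linear response for intermittent maps with critical point*, arXiv:2306.02310.

[LSV] C. Liverani, B. Saussol and S. Vaienti, *A probabilistic approach to intermittency*, Ergodic Theory Dynam. Systems 19 (1999), 671–685.

[MT] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.

[Mu] R. Murray, *Ulam's method for some non-uniformly expanding maps*, Discrete Contin. Dyn. Syst. 26 (2010), 1007–1018.

[Yo] L.-S. Young, *Recurrence times and rates of mixing*, Israel J. Math. 110 (1999), 153–188.
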